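\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\def\SS{\mathbb S}
\def\RR{\mathbb R}
\def\ricc{\mathrm{Ric}}
\def\gt{\widetilde{g}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Self-shrinkers without volume growth assumptions]{Properness and rigidity of self-shrinkers without volume growth assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove two results on complete, immersed, two-sided self-shrinkers $M^n\to\RR^{n+1}$, assuming neither properness nor a volume bound. Those of finite index are proper when $n\leq5$; in particular, none is stable. Those which are mean convex are generalized cylinders or cylinders over Abresch--Langer curves when $n\leq 6$, and in every dimension if the curvature grows at most linearly. The first result was known for surfaces. It holds under a sharp spectral condition, and it implies that complete embedded self-shrinkers with locally bounded curvature are proper when $n\leq 5$. Its proof adapts to the Gaussian weight the conformal method used by Catino, Mastrolia and Roncoroni for stable minimal hypersurfaces.
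\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53E10, 53C42, 53C21}

\section{Introduction}

A hypersurface $x:M^n\to\RR^{n+1}$ with unit normal $\nu$ is a \emph{self-shrinker} if its mean curvature satisfies
\begin{equation}\label{eq-sh}
H=\tfrac12\langle x,\nu\rangle .
\end{equation}
This means that $\sqrt{-t}\,M$ moves by mean curvature or, equivalently, that $M$ is a critical point of the Gaussian area $\int_M e^{-|x|^2/4}$. The classification of self-shrinkers began with Abresch and Langer \cite{AL}, who treated curves. Huisken \cite{H1,H2} then showed that a self-shrinker with $H\geq0$, bounded curvature and polynomial volume growth is a generalized cylinder $\SS^k(\sqrt{2k})\times\RR^{n-k}$ or a cylinder over a shrinking curve. Colding and Minicozzi \cite{CM} removed the curvature bound, and made this theorem and the spectrum of the second variation operator the basis of their theory of generic singularities.

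All these arguments integrate by parts against the Gaussian weight, and so they need the volume growth hypothesis. By Ding and Xin \cite{DX} and Cheng and Zhou \cite{CZ}, a complete self-shrinker has polynomial volume growth if and only if it has Euclidean volume growth, if and only if it is proper. Completeness alone is not enough, since there are shrinking curves which are dense in an annulus (see \cite{Hal}). One is thus led to two questions, which are the counterparts for self-shrinkers of the stable Bernstein problem: does stability, or finite index, force a complete self-shrinker to be proper? And does Huisken's classification hold for all complete mean convex self-shrinkers?

For $n=2$ the first question was answered positively by Alencar, Silva Neto and Zhou \cite{ASZ}. In higher dimensions, to our knowledge, even the existence of a complete stable self-shrinker had been excluded only under additional assumptions, such as bounds on the weighted volume (see \cite{CMZ,IR}). As for the second question, Rimoldi \cite{Rim} replaced the volume growth by a weighted $L^2$ bound on the curvature, while Cheng and Peng \cite{CP} obtained rigidity without volume growth under pinching conditions.

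For minimal hypersurfaces, Catino, Mastrolia and Roncoroni \cite{CMR} found a way to dispense with volume bounds. Building on the work of Fischer-Colbrie \cite{FC}, they multiply the metric by a power of a positive Jacobi function, so that the potential of the Jacobi operator compensates the negative part of the Ricci tensor. They then prove that the new metric is complete and apply comparison geometry to it. In this paper we bring their method to self-shrinkers, and we answer the two questions for $n\leq5$ and $n\leq 6$, respectively.

Throughout, hypersurfaces are smooth, connected and without boundary, and $n\geq2$. We write $g$ for the induced metric, $A=d\nu$ for the second fundamental form, $H=\tr A$, and
$$
f:=\frac{|x|^2}{4},\qquad \Delta_f:=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,\qquad L:=\Delta_f+|A|^2+\frac12 .
$$
The second variation of the Gaussian area is the quadratic form
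$$
Q(\varphi):=\int_M\Big[|\nabla\varphi|^2-\Big(|A|^2+\frac12\Big)\varphi^2\Big]e^{-f}\,dV_g,\qquad\varphi\in C^\infty_0(M).
$$
The \emph{index} of $M$ is the supremum of the dimensions of the subspaces on which $Q$ is negative definite, and $M$ is \emph{stable} if $Q\geq0$. Our first result reads as follows.

\begin{theorem}\label{t1}
A complete, two-sided, immersed self-shrinker $M^n\to\RR^{n+1}$, $n\leq5$, with {\em finite index} is proper, and hence has Euclidean volume growth. More generally, this is true whenever there are a compact set $K\subset M$ and a number $\lambda>-1$ such that
\begin{equation}\label{eq-st}
Q(\varphi)\geq\lambda\int_M\varphi^2e^{-f}\,dV_g\qquad\forall\varphi\in C^\infty_0(M\setminus K).
\end{equation}
\end{theorem}

The condition $\lambda>-1$ is sharp. Indeed, let us call \emph{Abresch--Langer curve} any complete plane curve $\Gamma$, closed or not, which solves \eqref{eq-sh} and has positive curvature. On $\Gamma\times\RR^{n-1}$ we have $H>0$ and $LH=H$, so \eqref{eq-st} holds with $K=\emptyset$ and $\lambda=-1$; this hypersurface is not proper if $\Gamma$ is not closed.

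We point out two consequences. Let $\lambda_1(M)$ be the infimum of $Q(\varphi)$ over all $\varphi\in C^\infty_0(M)$ with $\int_M\varphi^2e^{-f}\,dV_g=1$.

\begin{corollary}\label{c1}
A complete, two-sided, immersed self-shrinker $M^n\to\RR^{n+1}$, $n\leq5$, with $\lambda_1(M)>-1$ is a hyperplane. In particular, in these dimensions no complete, two-sided, immersed self-shrinker is {\em stable}.
\end{corollary}

\begin{corollary}\label{c2}
Let $x:M^n\to\RR^{n+1}$, $n\leq5$, be a complete, injectively immersed self-shrinker. If $|A|$ is bounded on $\{|x|\leq R\}$ for every $R>0$, then $M$ is proper.
\end{corollary}

Corollary \ref{c2} gives a partial answer to the question, usually attributed to H.-D. Cao, whether complete embedded self-shrinkers are proper.

Mean convex self-shrinkers lie exactly at the threshold $\lambda=-1$, where properness may fail. Our second result classifies them.

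\begin{theorem}\label{t2}
Let $M^n\to\RR^{n+1}$ be a complete, two-sided, immersed self-shrinker with $H\geq0$. Assume that either
\begin{itemize}
\item[(i)] $n\leq6$, or
\item[(ii)] $n$ is arbitrary and $|A|\leq C(1+|x|)$ for some constant $C$.
\end{itemize}
Then, up to rotations and coverings, $M$ is either $\SS^k(\sqrt{2k})\times\RR^{n-k}$ with $1\leq k\leq n$, or a hyperplane, or $\Gamma\times\RR^{n-1}$ with $\Gamma$ an Abresch--Langer curve.
\end{theorem}

Theorem \ref{t1} belongs to the family of Bonnet--Myers theorems under spectral Ricci bounds, see \cite{ShYe,ENR} and \cite[Theorem 1.2]{CMR}. Such theorems depend on a dimension bound, whereas the natural curvature of a self-shrinker is the infinite-dimensional Bakry-Emery-Ricci tensor. Moreover, $M$ need not be compact. The new point is that the Riccati inequality along the conformal geodesics has two integrating factors, the Jacobi function $u$ and $e^f$. Together they give the completeness of $u^2g$, and the second one then bounds the distance between points with bounded $|x|$.

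In Theorem \ref{t2} the positive function is $H$ itself. As in the weighted estimate of \cite{CMR}, we combine a negative power of it with Simons' identity, but we do so pointwise, in the spirit of \cite{CCMMR}. The main step is the inequality $|A|\leq\Lambda H$. Local convexity estimates for the mean curvature flow, such as those of \cite{Lan}, take a pinching of this kind, together with area bounds, as a hypothesis.

For $n\leq4$ the proof of Theorem \ref{t1} needs no curvature estimate. The case $n=5$, and Theorem \ref{t2}(i), use the \emph{stable Bernstein theorem}: a complete, two-sided, immersed, stable minimal hypersurface of $\RR^{n+1}$, $n\leq6$, is flat. It is due to \cite{dCP,FCS,Pog} for $n=2$, to \cite{CL} (see also \cite{CMR}) for $n=3$, to \cite{CLMS} for $n=4$, and to the preprints \cite{Maz} and \cite{HLW} for $n=5$ and $n=6$. We leave open the validity of Theorem \ref{t1} for $n\geq6$, and that of Theorem \ref{t2} for $n\geq7$ without the growth condition on $|A|$.

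\section{Proof of Theorem \ref{t1}}

Let $M^n\to\RR^{n+1}$ be a complete, two-sided self-shrinker. Differentiating $f$ and using \eqref{eq-sh} one gets
\begin{equation}\label{eq-f}
|\nabla f|^2=f-H^2,\qquad\nabla^2f=\tfrac12g-HA,\qquad\Delta_ff=\tfrac n2-f .
\end{equation}
Since $\ricc=HA-A^2$ by the Gauss equation, the Bakry-Emery-Ricci tensor is
\begin{equation}\label{eq-ric}
\ricc_f:=\ricc+\nabla^2f=\tfrac12g-A^2 .
\end{equation}
Moreover $\nabla H=A(\nabla f)$, so the Codazzi equation gives
\begin{equation}\label{eq-hess}
\nabla^2H=\nabla_{\nabla f}A+\tfrac12A-HA^2 .
\end{equation}
Combining this with Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$, we obtain
\begin{equation}\label{eq-sim}
\Delta_fA=\big(\tfrac12-|A|^2\big)A,\qquad\Delta_fH=\big(\tfrac12-|A|^2\big)H .
\end{equation}

\begin{remark}\label{r-min}
If $H\equiv0$, then $M$ is a hyperplane. Indeed, along an integral curve $c(s)$, $s\geq0$, of $-\nabla f$ we have $|\nabla f|^2=f=e^{-s}f(c(0))$. Hence $c$ has finite length and converges in $M$. On the other hand $|A|(c(s))=e^{s/2}|A|(c(0))$ by \eqref{eq-hess}, so $A$ vanishes at $c(0)$.
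\end{remark}

\subsection{Local estimates}
We begin with two estimates obtained by standard scaling arguments. In this section they are needed only for $n=5$.

\begin{lemma}\label{l-loc}
Let $K\subset M$ be compact, possibly empty, let $\lambda\in\RR$, and let $u>0$ solve $Lu+\lambda u=0$ on $M\setminus K$.
\begin{itemize}
\item[(a)] If $n\leq6$, there exists $C>0$ such that
\begin{equation}\label{eq-lin}
|A|\leq C(1+|x|)\quad\text{on }M .
\end{equation}
\item[(b)] If $n$ is arbitrary and \eqref{eq-lin} holds, there exists $C>0$ such that
$$
|\nabla u|\leq C(1+|x|)\,u,\qquad|\nabla^2u|\leq C(1+|x|)^2u
$$
at all points with distance at least $1$ from $K$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\in M$ and $\rho>0$, the immersion $X=(x-x(p))/\rho$ has mean curvature
\begin{equation}\label{eq-resc}
\tfrac12\langle\rho\,x(p)+\rho^2X,\nu\rangle .
\end{equation}
Suppose that $\rho\leq(1+|x(p)|)^{-1}$ and that $\rho|A|\leq C_0$ on the geodesic ball $B_\rho(p)$. Then $X$ maps a neighborhood of $p$ onto a graph with bounded $C^2$ norm over a disc of fixed radius. By \eqref{eq-resc} and Schauder estimates, all derivatives of the graph function are bounded on a smaller disc. In these coordinates the equation for $u$ is uniformly elliptic, and its coefficients are bounded with all their derivatives, because $\rho|\nabla f|\leq1$. All the bounds depend only on $n$, $C_0$ and $\lambda$. Taking $\rho=(1+|x(p)|)^{-1}$, we obtain (b) from the Harnack inequality and interior estimates.

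To prove (a), suppose that $\rho_i|A|(p_i)\to\infty$, where $\rho_i=(1+|x(p_i)|)^{-1}$. The points $p_i$ leave every compact set, so $B_1(p_i)\cap K=\emptyset$ for $i$ large. Let $q_i$ maximize $(\rho_i-d(p_i,\cdot))|A|$ on $\overline{B}_{\rho_i}(p_i)$, and set $\sigma_i=\rho_i-d(p_i,q_i)$ and $a_i=|A|(q_i)$. Then $\sigma_ia_i\to\infty$ and $a_i\geq|A|(p_i)$. On $B_{\sigma_i/2}(q_i)$ we have $|A|\leq2a_i$, and $(1+|x|)/a_i\to0$ uniformly.

By the first paragraph, a subsequence of the pointed immersions $a_i(x-x(q_i))$ converges smoothly to a complete, two-sided, minimal immersion with $|A|=1$ at the base point. The functions $u/u(q_i)$ subconverge to a positive solution of $\Delta v+|A|^2v=0$. The limit is therefore stable, against the stable Bernstein theorem.
\end{proof}

\subsection{Conformal change}
From now on in this section $n\leq5$. Finite index implies \eqref{eq-st} with $\lambda=0$, since otherwise there would be infinitely many functions with disjoint supports and $Q<0$. We thus assume \eqref{eq-st}, with $M$ non-compact, and we set
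$$
\delta:=1+\lambda>0 .
$$
By \cite[Theorem 1]{FCS} and \cite[Proposition 1]{FC}, applied to the Schr\"odinger operator $e^{-f/2}(L+\lambda)e^{f/2}$, there is a positive solution of
\begin{equation}\label{eq-u}
-\Delta_fu=\big(|A|^2+\tfrac12+\lambda\big)u\quad\text{on }M\setminus K .
\end{equation}
After enlarging $K$, we may assume that $u$ is smooth and positive on all of $M$. We fix a closed geodesic ball $B$ containing the $2$-neighborhood of $K$, and we consider the metric
$$
\gt=u^2g .
$$
All differential operators and norms still refer to $g$.

We call \emph{segment} a $\gt$-minimizing geodesic $\gamma$ which is contained in the closure of $M\setminus B$ and is parametrized by $g$-arclength $s\in[0,l)$, with $l\leq\infty$. A prime denotes $d/ds$. No point $\gamma(s)$ with $0<s<l$ is $\gt$-conjugate to $\gamma(0)$. Hence, near $\gamma(s)$, the $\gt$-norm of the local inverse of the $\gt$-exponential map at $\gamma(0)$ is a smooth function $r$. It satisfies
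$$
|\nabla r|=u,\qquad\text{and}\qquad\nabla r=u\gamma'\ \text{ along }\gamma .
$$
This construction does not require $\gt$ to be complete. We define a smooth function on $(0,l)$ by
$$
y(s):=\frac{\Delta_fr}{u}(\gamma(s)).
$$

\begin{lemma}\label{l-con}
Along every segment we have
\begin{align}
(uy)'&\leq-\delta u,\label{eq-I}\\
(e^fy)'&\leq-e^f\Big(\delta+\frac{5-n}{4}\,y^2\Big).\label{eq-II}
\end{align}
Moreover, there exists $C>0$, independent of the segment, such that
\begin{equation}\label{eq-III}
|y(s)|\leq C\big(1+|x(\gamma(s))|\big)\qquad\text{whenever }(s-1,s+1)\subset(0,l).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $|\nabla r|^2=u^2$ we find $\nabla^2r(\gamma',\cdot)=du$. Let $u\kappa$ be the trace of $\nabla^2r$ on the orthogonal complement of $\gamma'$. Then
\begin{equation}\label{eq-kappa}
y=\kappa+\frac{u'}{u}-f',\qquad|\nabla^2r|^2\geq|\nabla u|^2+\frac{u^2\kappa^2}{n-1}.
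\end{equation}
The weighted Bochner formula
$$
\tfrac12\Delta_f|\nabla r|^2=|\nabla^2r|^2+\langle\nabla r,\nabla\Delta_fr\rangle+\ricc_f(\nabla r,\nabla r)
$$
becomes, by \eqref{eq-ric},
$$
u\Delta_fu+|\nabla u|^2=|\nabla^2r|^2+u(uy)'+u^2\big(\tfrac12-|A\gamma'|^2\big).
$$
Using \eqref{eq-u}, \eqref{eq-kappa} and $|A\gamma'|\leq|A|$, we obtain
\begin{equation}\label{eq-ricc}
\frac{(uy)'}{u}\leq-\delta-\frac{\kappa^2}{n-1},
\end{equation}
which implies \eqref{eq-I}. Since $f'-u'/u=\kappa-y$, we also have
$$
e^{-f}(e^fy)'=\frac{(uy)'}{u}+(\kappa-y)y\leq-\delta-y^2+\kappa y-\frac{\kappa^2}{n-1}\leq-\delta-y^2+\frac{n-1}{4}y^2,
$$
and this is \eqref{eq-II}.

Next we claim that
\begin{equation}\label{eq-ode}
y'\leq-\frac{y^2}{8}+C(1+|x|)^2 .
\end{equation}
Recall that $|f'|\leq|x|/2$. If $n\leq4$, then \eqref{eq-II} gives
$$
y'\leq-\frac{y^2}{4}-f'y\leq-\frac{y^2}{8}+2(f')^2 .
$$
If $n=5$, we use \eqref{eq-ricc} and the inequality $\kappa^2\geq\frac34y^2-3(f'-u'/u)^2$ to get
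$$
y'\leq-\frac{u'}{u}y-\frac{\kappa^2}{4}\leq-\frac{y^2}{8}+4\Big(\frac{u'}{u}\Big)^2+\frac34\Big(f'-\frac{u'}{u}\Big)^2,
$$
and \eqref{eq-ode} follows from Lemma \ref{l-loc}.

Finally, let $(s_0-1,s_0+1)\subset(0,l)$. On this interval \eqref{eq-ode} gives $y'\leq-y^2/8+b^2$, with $b=C(1+|x(\gamma(s_0))|)$ and a new constant $C$. In particular, $y'\leq-y^2/16$ wherever $|y|\geq4b$. If $y(s_0)\leq-\max\{4b,32\}$, then $y$ would tend to $-\infty$ no later than $s_0+\frac12$. If $y(s_0)\geq\max\{4b,32\}$, then $y$ would tend to $+\infty$, backwards, within $[s_0-\frac12,s_0]$. Both are impossible, and \eqref{eq-III} follows.
\end{proof}

\subsection{Completeness}
A priori $u$ may decay very fast, so two points of $M$ need not be joined by a $\gt$-minimizing geodesic. We now rule this out, using both \eqref{eq-I} and \eqref{eq-II}.

\begin{lemma}\label{l-com}
The metric $\gt=u^2g$ is complete.
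\end{lemma}

\begin{proof}
Suppose not. Then there is a divergent path starting from $B$ with finite $\gt$-length $T$. We construct a ray as in \cite{FC}. Let $B_j$ be the $g$-ball of radius $j$ concentric with $B$. Its closure is compact, so for $j$ large there is a $\gt$-shortest path $\gamma_j$ from $B$ to $\partial B_j$. It is a segment, its $\gt$-length is at most $T$, and its $g$-length tends to infinity with $j$. A subsequence of the $\gamma_j$ converges on compact intervals to a segment $\gamma:[0,\infty)\to M$ with
$$
\int_0^{\infty}u(\gamma(s))\,ds\leq T .
$$
In particular, there are $s_j\to\infty$ with $s_ju(\gamma(s_j))\to0$. Since $|x(\gamma(s))|\leq|x(\gamma(0))|+s$, estimate \eqref{eq-III} gives $(uy)(s_j)\to0$. But $uy$ is decreasing by \eqref{eq-I}, and therefore $y\geq0$ on $(0,\infty)$. Integrating \eqref{eq-II} and using $f\geq0$, we find
$$
\delta(s-1)\leq(e^fy)(1)-(e^fy)(s)\leq(e^fy)(1)\qquad\text{for all }s>1,
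$$
a contradiction.
\end{proof}

\subsection{Final estimate}
Let $R>0$ be so large that $|x|\leq R$ on $B$, and let $q\in M\setminus B$ satisfy $|x(q)|\leq R$. By Lemma \ref{l-com} there is a $\gt$-shortest path $\gamma$ from $B$ to $q$, and it is a segment. Let $l$ be its $g$-length, and suppose that $l>2$. At $\gamma(1)$ and $\gamma(l-1)$ we have $|x|\leq R+1$. Hence \eqref{eq-II} and \eqref{eq-III} give
$$
\delta(l-2)\leq\delta\int_1^{l-1}e^f\,ds\leq(e^fy)(1)-(e^fy)(l-1)\leq2C(R+2)\,e^{(R+1)^2/4}.
$$
Note that no bound on $|x|$ is needed at the other points of $\gamma$. It follows that the closed set $\{|x|\leq R\}$ is bounded in $(M,g)$, hence compact. Thus $M$ is proper, and it has Euclidean volume growth by \cite{DX}. This proves Theorem \ref{t1}.\qed

\begin{proof}[Proof of Corollary \ref{c1}]
By Theorem \ref{t1}, $M$ is proper and has Euclidean volume growth. Let $\eta$ be a cutoff function of $|x|$, equal to $1$ for $|x|\leq R$ and to $0$ for $|x|\geq R+1$, with $|\nabla\eta|\leq2$. Since $LH=H$ by \eqref{eq-sim}, an integration by parts gives
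$$
\big(1+\lambda_1(M)\big)\int_MH^2\eta^2e^{-f}\leq Q(H\eta)+\int_MH^2\eta^2e^{-f}=\int_MH^2|\nabla\eta|^2e^{-f}.
$$
As $|H|\leq|x|/2$, the right-hand side tends to zero as $R\to\infty$. Hence $H\equiv0$, and $M$ is a hyperplane by Remark \ref{r-min}. A hyperplane has $\lambda_1=-\frac12$, so it is not stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
We use the familiar argument which shows that limit leaves of minimal laminations are stable (cf. \cite{MPR}). If $M$ is not proper, there are points $p_j$ such that $x(p_j)$ converges and $d(p_j,p_{j+1})\to\infty$; we choose them with $d(p_i,p_j)\geq j$ for all $i<j$, so that this property passes to subsequences. For every $\rho>0$, $|A|$ is bounded on $B_\rho(p_j)$ uniformly in $j$. Hence a subsequence of the pointed immersions $(M,x,p_j)$ converges smoothly to a complete self-shrinker. Let $x_\infty:\Sigma\to\RR^{n+1}$ be its universal cover, which is two-sided.

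The convergence provides a point $o\in\Sigma$, an exhaustion of $\Sigma$ by domains $\Omega_j$, and local diffeomorphisms $\Phi_j:\Omega_j\to M$ such that $d(\Phi_j(o),p_j)\to0$ and
$$
x\circ\Phi_j=x_\infty+v_j\nu_\infty,\qquad v_j\to0\ \text{ in }C^\infty_{\rm loc}(\Sigma).
$$
Fix a relatively compact connected open set $\Omega\ni o$. The set $\Phi_j(\Omega)$ lies within a bounded distance of $p_j$, so it is disjoint from $\Phi_{j+1}(\Omega)$ for $j$ large. Since $x$ is injective, $w_j:=v_{j+1}-v_j$ does not vanish on $\Omega$. Both graphs satisfy \eqref{eq-sh}, so $w_j$ solves a linear elliptic equation whose coefficients converge smoothly to those of $L$. By the Harnack inequality, $w_j/w_j(o)$ subconverges to a positive solution of $Lw=0$ on $\Sigma$. Then $\Sigma$ is stable, against Corollary \ref{c1}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

By \eqref{eq-sim} and the strong maximum principle, either $H\equiv0$ or $H>0$. In view of Remark \ref{r-min}, we assume that $H>0$. Since $LH=H$, Lemma \ref{l-loc} applies with $u=H$, $\lambda=-1$ and $K=\emptyset$. In both cases (i) and (ii) we therefore have
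\begin{equation}\label{eq-bounds}
|A|^2\leq C(1+f),\qquad|\nabla H|^2\leq C(1+f)H^2,\qquad|\nabla^2H|\leq C(1+f)H .
\end{equation}
The dimension plays no further role.

By \eqref{eq-bounds}, $\ricc\geq-C(1+d^2)$, where $d$ is the distance from a fixed point. Hence the Omori--Yau maximum principle holds on $M$ (see \cite{PRS}): for every $w\in C^2(M)$ bounded from above there are points $p_j$ with
\begin{equation}\label{eq-OY}
w(p_j)\to\sup_Mw,\qquad|\nabla w|(p_j)\to0,\qquad\limsup_{j\to\infty}\Delta w(p_j)\leq0 .
\end{equation}
If $f(p_j)$ is bounded, then $\Delta$ can be replaced by $\Delta_f$ in \eqref{eq-OY}.

\subsection{Pinching}
We first compare $|A|$ and $H$ on the sublevel sets of $f$, which may be non-compact. To do so, we read \eqref{eq-hess} as a transport equation for $A$.

\begin{lemma}\label{l-pin1}
For every $R>0$ there exists $\Lambda_R>0$ such that $|A|\leq\Lambda_RH$ on $\{f\leq R\}$.
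\end{lemma}

\begin{proof}
The constants in this proof may depend on $R$. Let $f(p)\leq R$ and let $c(s)$ be the integral curve of $-\nabla f$ starting at $p$. It stays in $\{f\leq R\}$, so it has bounded speed and exists for all $s\geq0$. By \eqref{eq-hess},
$$
\nabla_{c'}\big(e^{-s/2}A\big)=-e^{-s/2}\big(\nabla^2H+HA^2\big).
$$
By \eqref{eq-bounds}, $|A|$ is bounded along $c$ and $|\nabla^2H+HA^2|\leq CH$. Therefore
\begin{equation}\label{eq-int}
|A|(p)\leq C\int_0^\infty e^{-s/2}H(c(s))\,ds .
\end{equation}
Again by \eqref{eq-bounds}, along $c$ we have $|(\log H)'|\leq C_1|\nabla f|\leq C_1\sqrt f$. Set $\eta=1/(4C_1)$, and let $s_0\in[0,\infty]$ be the first time at which $H\geq\eta$. On $[0,s_0)$ we have $f'=H^2-f\leq\eta^2-f$, and so $\sqrt f\leq\sqrt R\,e^{-s/2}+\eta$. It follows that
$$
H(c(s))\leq e^{2C_1\sqrt R}\,e^{s/4}H(p)\qquad\text{for }s\leq s_0 .
$$
For $s\geq s_0$ we simply have $H(c(s))\leq\sqrt R\leq\eta^{-1}\sqrt R\,H(c(s_0))$. Thus $H(c(s))\leq Ce^{s/4}H(p)$ for all $s\geq0$, and the claim follows from \eqref{eq-int}.
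\end{proof}

\begin{lemma}\label{l-pin2}
There exists $\Lambda>0$ such that $|A|\leq\Lambda H$ on $M$.
\end{lemma}

\begin{proof}
Since $H>0$, the function $\beta=|A|/H$ is smooth and positive. Set $Y=\nabla\log|A|$. From \eqref{eq-sim} and Kato's inequality we get $\Delta_f|A|\geq(\frac12-|A|^2)|A|$, hence
\begin{equation}\label{eq-beta}
\Delta_f\log\beta\geq|\nabla\log H|^2-|Y|^2=|\nabla\log\beta|^2-2\langle Y,\nabla\log\beta\rangle .
\end{equation}
By \eqref{eq-hess} and \eqref{eq-bounds}, there is a constant $C_2$ such that, on all of $M$,
\begin{equation}\label{eq-rad}
\langle Y,\nabla f\rangle=\frac{\langle A,\nabla^2H-\frac12A+HA^2\rangle}{|A|^2}\leq\frac{|\nabla^2H|}{|A|}+H|A|\leq\frac{C_2(1+f)}{\beta}.
\end{equation}
Fix $R>\inf f$ and let $w=(R-f)\beta$. By Lemma \ref{l-pin1}, $0<\sup w<\infty$. Let $p_j$ be as in \eqref{eq-OY}. Since $\beta\leq\Lambda_R$ where $w>0$, the numbers $\tau_j=(R-f(p_j))^{-1}$ are bounded and satisfy $\tau_j\geq1/R$ for $j$ large. At $p_j$ we have
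$$
\nabla\log\beta=\tau_j\nabla f+o(1),\qquad\Delta_f\log(R-f)=\tau_j\Big(f-\frac n2\Big)-\tau_j^2|\nabla f|^2,
$$
and $Y=\nabla\log\beta+\nabla\log H$ is bounded along the sequence. Using \eqref{eq-beta} and \eqref{eq-rad}, and observing that the terms $\tau_j^2|\nabla f|^2$ cancel, we obtain
$$
o(1)\geq\Delta_f\log w\geq\tau_j\Big(f-\frac n2-\frac{2C_2(1+f)}{\beta}\Big)+o(1)\qquad\text{at }p_j .
$$
Where $f>n$ we have $f-\frac n2\geq\frac13(1+f)$. Thus, for $j$ large, either $f(p_j)\leq n$ or $\beta(p_j)\leq7C_2$. In both cases $\beta(p_j)\leq\Lambda:=\max\{\Lambda_n,7C_2\}$, and this constant does not depend on $R$. Hence $(R-f)\beta\leq\Lambda R$ on $M$. Dividing by $R$ and letting $R\to\infty$, we conclude.
\end{proof}

\subsection{A weighted Simons inequality}
As is customary in convexity estimates for the mean curvature flow (see \cite{HS,Lan}), we measure the failure of convexity by a homogeneous function of $A$. Fix $\eps\in(0,1)$ and an even integer $m$ with $n^{1/m}\leq1+\eps$. For a symmetric $n\times n$ matrix $S$ we set
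$$
G(S):=\Big(\tr\big[\big((\tr S)I-S\big)^m\big]\Big)^{1/m}+\eps|S|-(1+3\eps)\tr S .
$$
The first term is a Schatten norm composed with an injective linear map. Thus $G$ is orthogonally invariant, positively $1$-homogeneous and smooth away from $0$, and $G-\eps|\cdot|$ is convex. If $\mu(S)$ denotes the least eigenvalue of $S$, then
\begin{equation}\label{eq-G1}
G(S)\geq-\mu(S)-3\eps\tr S .
\end{equation}
If $S\geq0$, the eigenvalues of $(\tr S)I-S$ lie in $[0,\tr S]$, and $|S|\leq\tr S$. Hence
\begin{equation}\label{eq-G2}
G(S)\leq-\eps\tr S<0\qquad\text{if }S\geq0\text{ and }S\neq0 .
\end{equation}

\begin{lemma}\label{l-sim}
There exists $c=c(n,\eps,m)>0$ with the following property. Let $S$ be a symmetric Codazzi tensor on a weighted Riemannian manifold, with $h:=\tr S>0$ and $\Delta_fS=VS$ for some function $V$. Then $\theta:=G(S)/h$ satisfies
$$
\Delta_f\theta+2\langle\nabla\log h,\nabla\theta\rangle\geq c\,\theta\,\frac{|\nabla S|^2}{|S|^2}\qquad\text{on }\{\theta>0\}.
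$$
\end{lemma}

\begin{proof}
We have $\Delta_fh=Vh$ and, by homogeneity,
$$
\Delta_fG(S)=VG(S)+\sum_kD^2G(S)(\nabla_kS,\nabla_kS).
$$
Since $G-\eps|\cdot|$ is convex, it follows that
\begin{equation}\label{eq-theta}
\Delta_f\theta+2\langle\nabla\log h,\nabla\theta\rangle\geq\frac{\eps}{h|S|}\big(|\nabla S|^2-|\nabla|S||^2\big).
\end{equation}
The set $\mathcal C=\{P:\ |P|=1,\ \tr P\geq0,\ G(P)\geq0\}$ is compact. By \eqref{eq-G2}, every $P\in\mathcal C$ has a negative eigenvalue. Since $\tr P\geq0$, it also has a positive one, so its rank is at least two.

Let $P\in\mathcal C$ and let $T$ be a totally symmetric $3$-tensor. The non-negative quantity $\sum_k\big(|T_k|^2-\langle T_k,P\rangle^2\big)$, where $T_k=(T_{kij})_{i,j}$, vanishes only if $T_{kij}=v_kP_{ij}$ for some vector $v$. In that case $v_kP_{ij}=v_iP_{kj}$. If $v\neq0$, all the columns of $P$ are then multiples of $v$, which is impossible. So the quantity is positive for $T\neq0$, and by compactness it is at least $c_1|T|^2$ for some $c_1>0$.

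Taking $P=S/|S|$ and $T=\nabla S$, we get $|\nabla S|^2-|\nabla|S||^2\geq c_1|\nabla S|^2$ on $\{\theta>0\}$. Since $G(S)\leq C|S|$, the claim follows from \eqref{eq-theta}.
\end{proof}

\subsection{Convexity}

\begin{lemma}\label{l-cvx}
The second fundamental form of $M$ is non-negative.
\end{lemma}

\begin{proof}
By \eqref{eq-G1}, it is enough to show that $\theta=G(A)/H\leq0$ for every $\eps$. By Lemma \ref{l-pin2}, $\theta$ is bounded. Suppose that $\theta^*:=\sup_M\theta>0$.

We first show that $\theta^*$ is approached in the region $\{f\leq n\}$. By Lemma \ref{l-pin2},
$$
|\nabla\log H|\leq\sqrt n\,\Lambda\,\frac{|\nabla A|}{|A|}.
$$
Let $c'=c/(n\Lambda^2)$ and $p=3+1/c'$. By Lemma \ref{l-sim} with $S=A$, on $\{\theta>0\}$ we have
$$
\Delta_f\theta^p\geq p\,\theta^p\Big(c'|\nabla\log H|^2-2|\nabla\log H|\,|\nabla\log\theta|+(p-1)|\nabla\log\theta|^2\Big)\geq0 .
$$
Therefore $F:=\max\{\theta,0\}^p$ is a bounded $C^2$ function with $\Delta_fF\geq0$ on $M$. For $t>0$ we apply \eqref{eq-OY} to $w=F-tf$. The sequence $f(p_j)$ is bounded and $\Delta_fw\geq t(f-\frac n2)$, so $f(p_j)\leq n$ for $j$ large. Hence $F-tf\leq\sup_{\{f\leq n\}}F$ on $M$. Letting $t\to0$, we find points $q_j$ with
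$$
f(q_j)\leq n,\qquad\theta(q_j)\to\theta^* .
$$

As in the proof of Lemma \ref{l-loc}, neighborhoods of $q_j$ of a fixed size subconverge smoothly, as graphs, to a piece of self-shrinker $M_\infty$ with base point $q$. Its curvatures satisfy $|A_\infty|\leq\Lambda H_\infty$. Since $H(q_j)$ may tend to zero, we also consider the Codazzi tensors $S_j=A/H(q_j)$. By \eqref{eq-bounds} and Lemma \ref{l-pin2}, on these neighborhoods they are uniformly bounded and their traces are uniformly positive. They solve the linear system $\Delta_fS_j=(\frac12-|A|^2)S_j$. Thus they subconverge smoothly to a Codazzi tensor $S$ on $M_\infty$ with
$$
\tr S>0,\qquad\Delta_fS=\big(\tfrac12-|A_\infty|^2\big)S,\qquad A_\infty=H_\infty(q)\,S .
$$
The function $G(S)/\tr S$ attains its maximum $\theta^*>0$ at $q$. By Lemma \ref{l-sim} and the strong maximum principle, it is constant near $q$, and $\nabla S=0$ there. The equation for $S$ then gives $|A_\infty|^2=\frac12$. Hence $H_\infty(q)>0$, and $A_\infty$ is parallel near $q$.

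Now \eqref{eq-hess} reduces to $A_\infty=2H_\infty A_\infty^2\geq0$. Thus $S\geq0$ at $q$, and \eqref{eq-G2} contradicts $\theta^*>0$.
\end{proof}

\subsection{Conclusion}
By Lemma \ref{l-cvx}, $M$ has non-negative sectional curvature.

Suppose first that $A$ has rank at least two at some point. By Sacksteder's theorem \cite{Sac}, a complete hypersurface with non-negative and not identically zero sectional curvature is embedded as the boundary of a convex body. In particular, $M$ is proper and has Euclidean volume growth. By \cite[Theorem 0.17]{CM}, the only complete embedded self-shrinkers with polynomial volume growth and $H\geq0$ are the generalized cylinders. Hence $M$ is $\SS^k(\sqrt{2k})\times\RR^{n-k}$ with $k\geq2$.

Otherwise $A$ has rank one everywhere, and $M$ is flat. By the theorem of Hartman and Nirenberg \cite{HN}, a complete flat hypersurface is, up to a covering, a cylinder $\Gamma\times\RR^{n-1}$ over a complete plane curve. Here $\Gamma$ solves \eqref{eq-sh} and has curvature $H>0$, so it is an Abresch--Langer curve. This proves Theorem \ref{t2}.\qed

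\end{document}
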